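\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Banach spaces which support a chaotic operator]{Frequent hypercyclicity and the Banach spaces which support a chaotic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16, 47A55, 47A10, 46B15}
\keywords{Chaotic operators; frequently hypercyclic operators; unimodular eigenvectors; triangular operators}

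\begin{document}

\begin{abstract}
We prove that a complex separable Banach space supports a chaotic operator if and only if it supports an operator whose spectrum has no isolated point and whose unimodular eigenvectors span a dense subspace. Every such operator is a norm limit of operators which are chaotic, mixing and frequently hypercyclic. A version of this holds for real scalars. In particular, every real or complex Banach space which supports a chaotic operator supports a frequently hypercyclic one. This answers a question of Menet.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the existence of operators with strong dynamical properties on a given Banach space. Throughout, $X$ is a complex separable infinite-dimensional Banach space, and operators are linear and bounded. An operator $T$ on $X$ is \emph{hypercyclic} if it has a dense orbit. It is \emph{mixing} if, for all non-empty open sets $U,V$, the set $T^n(U)$ meets $V$ for all large $n$. It is \emph{chaotic} if it is hypercyclic and its periodic points are dense. It is \emph{frequently hypercyclic} \cite{BG1} if one of its orbits visits each non-empty open set along a set of times of positive lower density. The book \cite{BM1} is a general reference.

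Hypercyclic operators exist on every $X$ \cite{An,Be}. On the other hand, a complex hereditarily indecomposable space supports neither a chaotic operator \cite{BMP} nor a frequently hypercyclic one \cite{Sh}, because the spectrum of such an operator must be \emph{perfect}, that is, without isolated points. De la Rosa, Frerick, Grivaux and Peris \cite{DFGP} constructed operators with both properties on all complex spaces with an unconditional Schauder decomposition, as a partial answer to the following problem.

\begin{question}[\cite{DFGP}]\label{q1}
Which complex separable Banach spaces support a chaotic operator, and which support a frequently hypercyclic one?
\end{question}

For individual operators the two properties are independent. Bayart and Grivaux \cite{BG2} found a frequently hypercyclic operator which is not chaotic, and Menet \cite{Me} found a chaotic operator which is not frequently hypercyclic. Menet then asked whether the same can happen for spaces.

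\begin{question}[{\cite[Question 1]{Me}}]\label{q2}
Can a separable Banach space support a chaotic operator without supporting any frequently hypercyclic operator?
\end{question}

We answer the part of Question \ref{q1} which concerns chaos, and we answer Question \ref{q2} in the negative. Say that $S$ has \emph{spanning unimodular eigenvectors} if its eigenvectors with eigenvalues on the unit circle $\T$ span a dense subspace.

\begin{theorem}\label{th1}
The following assertions are equivalent:
\begin{enumerate}[\rm (i)]
\item $X$ supports a chaotic operator;
\item $X$ supports an operator which is chaotic, mixing and frequently hypercyclic;
\item $X$ supports an operator with perfect spectrum and spanning unimodular eigenvectors.
\end{enumerate}
\end{theorem}

Condition (iii) involves no dynamics. It asks for a sequence of subspaces with dense span which admits one bounded unimodular multiplier with perfect spectrum. For an unconditional decomposition any dense sequence in $\T$ is such a multiplier, so Theorem \ref{th1} identifies the part of the hypothesis of \cite{DFGP} which is really needed. We deduce it from an approximation theorem valid on every Banach space.

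\begin{theorem}\label{th2}
Let $S$ be an operator on $X$ with perfect spectrum and spanning unimodular eigenvectors, for instance a chaotic operator. Then $S$ is a norm limit of operators which are chaotic, mixing and frequently hypercyclic. If $\sigma(S)\cap\T$ is perfect, these operators can also be taken ergodic with respect to an invariant Gaussian measure with full support.
\end{theorem}

The closest earlier result concerns Hilbert space. There Herrero \cite{He} described the norm closure of the hypercyclic operators, and M\"uller \cite{Mu2} showed that the mixing, the chaotic and the frequently hypercyclic operators all have this same closure. On an arbitrary space, the only perturbations we can count on are nuclear operators and functions of the given operator. This causes a real difficulty. The construction of \cite{DFGP} produces uncountably many unimodular eigenvalues, whereas the spectrum of a chaotic operator may meet $\T$ in a countable set (Remark \ref{rem}). We therefore prove a criterion for frequent hypercyclicity which uses eigenvalues in the open unit disc $\D$, and we deform the spectrum by the holomorphic functional calculus until the criterion can be applied.

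The criterion is proved in Section 2. Section 3 contains four lemmas on triangular operators, and Theorems \ref{th1} and \ref{th2} are proved in Section 4. In Section 5 we treat real spaces, for which the answer to Question \ref{q2} is also negative. We do not know whether (iii) is necessary for the existence of a frequently hypercyclic operator, so that part of Question \ref{q1} remains open.

\section{A class of frequently hypercyclic operators}

Let $T$ be an operator on $X$. For $\Lambda\subset\C$, let $X_T(\Lambda)$ be the linear span of the spaces $\ker(T-\lambda)$, $\lambda\in\Lambda$. We shall use the following theorem of Grivaux \cite{Gr} and Bayart and Matheron \cite[Theorem 1.1]{BM2}.

\begin{theorem}[\cite{Gr,BM2}]\label{th0}
If $X_T(\T\setminus D)$ is dense in $X$ for every countable set $D$, then $T$ is frequently hypercyclic, and weakly mixing with respect to an invariant Gaussian measure with full support.
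\end{theorem}

Let $X_p$ be the intersection of the spaces $\overline{X_T(\T\setminus D)}$ over all countable sets $D$. By the Lindel\"of property there is a countable set $D_0$ such that $X_p=\overline{X_T(\T\setminus D)}$ for all countable $D\supset D_0$. So Theorem \ref{th0} applies to the restriction of $T$ to $X_p$, unless $X_p=\{0\}$.

\begin{definition}
An eigenvector $e$ of $T$, with eigenvalue $\lambda\in\T$, is \emph{accessible} if there are $\kappa>0$, points $\mu_i\in\D$ and vectors $v_i\in\ker(T-\mu_i)$ such that
$$|\mu_i-\lambda|=\kappa i^{-3}\quad(i\geq1),\qquad \sum_{i\geq1}\|v_i-e\|<\infty .$$
We denote by $X_a$ the linear span of the accessible eigenvectors.
\end{definition}

\begin{theorem}\label{crit}
If $X_p+X_a$ is dense in $X$, then $T$ is frequently hypercyclic.
\end{theorem}

The idea is that a combination of the $v_i$ can have an orbit which is small on average and yet close to $\lambda^ne$ when $n/N$ is close to $1$. We begin with the scalar version of this fact. The points $\mu_i$ may approach $\T$ tangentially, which accounts for the two cases in the proof. We write $m_L(\psi)=\frac1L\sum_{n=0}^{L-1}|\psi(n)|$.

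\begin{lemma}\label{peak}
Let $\kappa>0$, and suppose that $|\omega_i|\leq1$ and $|1-\omega_i|=\kappa i^{-3}$ for $i\geq 1$. For every $\delta>0$ there is $C>0$ such that, for every sufficiently large integer $N$, some sum $\psi(n)=\sum_ic_i\omega_i^n$ satisfies
\begin{gather}
|c_i|\leq CN^{-1/3},\qquad c_i=0\ \text{ unless }\ C^{-1}\leq iN^{-1/3}\leq C,\label{p1}\\
\psi(0)=0,\qquad\psi(N)=1,\qquad m_L(\psi)\leq\delta\ \text{ for all }L\geq1.\label{p2}
\end{gather}
Moreover \eqref{p1} alone implies, with $C'$ depending only on $C$ and $\kappa$, that
\begin{equation}\label{p3}
|\psi(n+1)-\psi(n)|\leq C'/N,\qquad m_L(\psi)\leq C'\big(N^{-1/6}+(N/L)^{1/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{p3}. Put $M=N^{1/3}$. We have $\sum|c_i|\leq C^2$, and $|1-\omega_i|\leq\kappa C^3/N$ when $c_i\neq0$. This gives the first inequality. For distinct $i,j\leq CM$,
$$|1-\omega_i\bar\omega_j|\geq|\omega_i-\omega_j|\geq\kappa|i^{-3}-j^{-3}|\geq\frac{3\kappa|i-j|}{C^4MN}.$$
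Since $\min(1,x)\leq\sqrt x$, the mean of $(\omega_i\bar\omega_j)^n$ over $0\leq n<L$ is $O\big((MN/(L|i-j|))^{1/2}\big)$. Summing over $i$ and $j$ gives
$$\frac1L\sum_{n<L}|\psi(n)|^2=O\big(M^{-1}+(N/L)^{1/2}\big),$$
and the second inequality follows by Cauchy--Schwarz.

Suppose now that the main assertion fails for some $\delta$. Then there are integers $N_k\to\infty$ such that no sum satisfies \eqref{p1} and \eqref{p2} with $N=N_k$ and $C=k$. From now on $N$ runs through this sequence. Put $s_i=N(1-\omega_i)$, and consider on $H=\{\re s\geq0\}\setminus\{0\}$ the measures
$$\nu_N=\sum_i(|s_i|-|s_{i+1}|)\,\delta_{s_i}.$$
We have $\nu_N\{a\leq|s|\leq b\}\to b-a$ for $0<a<b$. After passing to a subsequence, $\nu_N$ converges vaguely to a measure $\nu$ whose image under $s\mapsto|s|$ is Lebesgue measure on $(0,\infty)$. For $c\in L^1(\nu)$ and $t\geq0$ put $\Psi_c(t)=\int e^{-st}c(s)\,d\nu(s)$. Let $\mathcal E$ be the uniform closure of $\{\Psi_c\ ;\ c\in C_c(H)\}$; it contains $\Psi_c$ for all $c\in L^1(\nu)$. We claim that some $\Psi\in\mathcal E$ satisfies
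\begin{equation}\label{p4}
\Psi(0)=0,\qquad\Psi(1)=1,\qquad\sup_{\tau>0}\frac1\tau\int_0^\tau|\Psi(t)|\,dt<\frac\delta2 .
\end{equation}

$\bullet$ \textbf{Case 1:} $\nu$ charges the open half-plane. Consider the functions $\Psi_c$ with $c\in C_c(\{\re s>0\})$, which belong to $C_0[0,\infty)$. If a complex measure annihilates them, its Laplace transform vanishes on the part of the support of $\nu$ lying in the open half-plane. This set is uncountable because $\nu$ has no atoms, so the measure is zero. Thus $\mathcal E\supset C_0[0,\infty)$, and we take for $\Psi$ a narrow tent centred at $1$.

$\bullet$ \textbf{Case 2:} $\nu$ is carried by the imaginary axis. It then has density at most $1$ there. For $j\geq1$ let $I_j$ be one of the two segments $\pm i[j,j+1]$, chosen so that $\nu(I_j)\geq1/2$. Let $\gamma_j$ be the $\nu$-average of $e^s$ over $I_j$. It is the barycentre of a probability measure on $\T$ of density at most $2$ with respect to arc length, so $|\gamma_j|\leq4\sin(1/4)<1$. The functions
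$$h_j(s)=\frac{e^s-\gamma_j}{(1-|\gamma_j|^2)\,\nu(I_j)}\,\mathbf 1_{I_j}(s)$$
are thus bounded by an absolute constant $B$. They satisfy $\Psi_{h_j}(0)=0$ and $\Psi_{h_j}(1)=1$. As $I_j$ has length $1$ and $h_j$ has integral zero, $|\Psi_{h_j}(t)|\leq Bt$. Let $\Psi=\frac1m\sum_{j\leq m}\Psi_{h_j}$. By Plancherel's theorem $\int_0^\infty|\Psi|^2\leq2\pi B^2/m$. So the mean of $|\Psi|$ over $[0,\tau]$ is at most $B\min\big(\tau,(2\pi/(m\tau))^{1/2}\big)$, and \eqref{p4} holds for large $m$.

This proves the claim. A dense subspace meets every closed affine subspace of finite codimension in a dense subset, so we may assume that $\Psi=\Psi_c$ with $c\in C_c(H)$. Fix $\tilde c\in C_c(H)$ with $\int\tilde c\,d\nu=1$, and put
$$\psi_N(n)=\int(1-s/N)^n\,(\alpha_Nc+\beta_N\tilde c)(s)\,d\nu_N(s).$$
The conditions $\psi_N(0)=0$ and $\psi_N(N)=1$ form a linear system for $(\alpha_N,\beta_N)$. It converges to an invertible system with solution $(1,0)$, so for large $N$ we can solve it, with $(\alpha_N,\beta_N)\to(1,0)$. The sums $\psi_N$ then satisfy \eqref{p1} with a fixed $C$. By \eqref{p3} there is $R$ such that $m_L(\psi_N)\leq\delta$ whenever $L\geq RN$ and $N$ is large. On the other hand $\max_{n\leq RN}|\psi_N(n)-\Psi(n/N)|\to0$, and $\Psi$ is Lipschitz. So \eqref{p4} gives $m_L(\psi_N)\leq\delta$ for all $L\leq RN$ when $N$ is large. This contradicts the choice of $(N_k)$.
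\end{proof}

Let $e$ be accessible, and apply the lemma with $\omega_i=\mu_i/\lambda$. The vector $y=\sum c_iv_i$ satisfies
\begin{equation}\label{p5}
T^ny=\lambda^n\psi(n)e+r_n,\qquad\sup_n\|r_n\|=O(N^{-1/3}),\qquad\lim_{n\to\infty}r_n=0,
\end{equation}
where $r_n=\sum c_i\mu_i^n(v_i-e)$. We call $y$ a \emph{peak vector for $e$ at time $N$}.

For $y\in X$ put $\|y\|_L=\frac1L\sum_{n<L}\|T^ny\|$ and $\|y\|_*=\sup_L\|y\|_L\geq\|y\|$. Call $y$ \emph{tame} if $\|y\|_*<\infty$ and $\dist(T^ny,E)\to0$ for some finite-dimensional subspace $E$ of $X_a$. Sums of tame vectors are tame. The next lemma places visits inside a prescribed set of times, in the spirit of the hereditary frequent hypercyclicity of \cite{BGMM}.

\begin{lemma}\label{visit}
Let $y$ be tame, $u\in X_a$ and $\eps,\delta>0$, and let $A$ be a set of integers of positive lower density. There is a tame vector $z$ with $\|z\|_*\leq\delta$ such that $\{n\in A\ ;\ \|T^n(y+z)-u\|<\eps\}$ has positive lower density.
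\end{lemma}

\begin{proof}
Choose linearly independent accessible unit eigenvectors $e_1,\dots,e_m$, with eigenvalues $\lambda_1,\dots,\lambda_m$, whose span $E$ contains $u$ and satisfies $\dist(T^ny,E)\to0$. By Markov's inequality, the set of $n$ for which $\|T^ny\|$ exceeds a large constant has small upper density. Bounded subsets of $E$ are totally bounded. Hence there are $B,\theta>0$ with the following property. For every large $N$ there is $w_N=\sum_rb_{N,r}e_r$, with $\sum_r|b_{N,r}|\leq B$, such that
\begin{equation}\label{v1}
\|T^ny+w_N-u\|<\eps/4
\end{equation}
for at least $\theta N$ integers $n\in A\cap[\theta N,N)$.

Apply Lemma \ref{peak} to each $e_r$, with $\delta/(2B)$ in place of $\delta$. Below, $C$ denotes constants depending only on the choices made so far. Let $\gamma>0$. By the pigeonhole principle, the integers just found contain a set $A_N$ such that
$$|n-n'|\leq\gamma N\quad\text{and}\quad|\lambda_r^n-\lambda_r^{n'}|\leq\gamma\qquad(n,n'\in A_N,\ r\leq m),$$
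and $|A_N|\geq\theta'N$, where $\theta'>0$ depends on $\gamma$ but not on $N$. Pick $n_0\in A_N$, let $y_r$ be a peak vector for $e_r$ at time $n_0$, and put $z_N=\sum_rb_{N,r}\lambda_r^{-n_0}y_r$. By \eqref{p2}, \eqref{p3} and \eqref{p5},
\begin{equation}\label{v2}
\|T^nz_N-w_N\|\leq C\gamma+CN^{-1/3}<\eps/4\qquad(n\in A_N)
\end{equation}
once $\gamma$ is fixed small enough and $N$ is large. The same estimates give, for all $L$,
$$\|z_N\|_L\leq\min\big(\delta/2,\ CL/N,\ C(N/L)^{1/4}\big)+CN^{-1/6}.$$

Let $R$ be a large integer and $z=\sum_{l\geq1}z_{R^l}$. The case $L=1$ shows that the series converges. For each $L$, at most one $N=R^l$ satisfies $R^{-1/2}<N/L<R^{1/2}$. Summing geometric series, we get
$$\|z\|_*\leq\delta/2+CR^{-1/8},\qquad\|z-z_N\|_N\leq CR^{-1/8}\quad(N=R^l).$$
Fix $R$ with $CR^{-1/8}\leq\min(\delta/2,\eps\theta'/4)$. Then $\|z\|_*\leq\delta$. For $N=R^l$, at most $\theta'N/2$ integers $n<N$ satisfy $\|T^n(z-z_N)\|\geq\eps/2$. By \eqref{v1} and \eqref{v2}, at least $\theta'N/2$ elements of $A_N$ satisfy $\|T^n(y+z)-u\|<\eps$. So the set in the statement has lower density at least $\theta'/(2R)$. Finally $\dist(T^nz,E)\to0$ by \eqref{p5} and dominated convergence, so $z$ is tame.
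\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $x$ be a frequently hypercyclic vector for the restriction of $T$ to $X_p$, with $x=0$ if $X_p=\{0\}$. Choose $x_k\in X_p$ and $u_k\in X_a$ such that $(x_k+u_k)_{k\geq1}$ is dense in $X$. The sets $A_k=\{n\ ;\ \|T^nx-x_k\|<1/k\}$ have positive lower density. By Lemma \ref{visit} we can choose tame vectors $z_k$ successively so that
$$\{n\in A_k\ ;\ \|T^n(z_1+\dots+z_k)-u_k\|<1/k\}$$
has lower density $\beta_k>0$, and $\|z_k\|_*\leq2^{-k}\beta_j/j$ for $j<k$. Then $\|\sum_{i>k}z_i\|_*\leq\beta_k/(2k)$. So the orbit of $\sum_{i>k}z_i$ has norm less than $1/k$ outside a set of upper density at most $\beta_k/2$. Therefore the orbit of $x+\sum_iz_i$ comes within $3/k$ of $x_k+u_k$ along a set of lower density at least $\beta_k/2$, for every $k$.
\end{proof}

\section{Perturbations of triangular operators}

A \emph{flag} for $T$ is an increasing sequence $(E_n)_{n\geq0}$ of $T$-invariant subspaces, with $\dim E_n=n$, whose union $E_\infty$ is dense. Its \emph{diagonal} $(\lambda_n)_{n\geq1}$ consists of the scalars by which $T$ acts on the quotients $E_n/E_{n-1}$. If $X_T(\Lambda)$ is dense, then $T$ has a flag with diagonal in $\Lambda$. We write $a\otimes f$ for the operator $x\mapsto f(x)a$.

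An operator is upper semi-Fredholm if it has closed range and finite-dimensional kernel or, equivalently, if it is bounded below on some closed subspace of finite codimension. Let $\sigma_+(T)$ be the set of $\mu$ such that $T-\mu$ is not upper semi-Fredholm, and put $\Phi(T)=\sigma(T)\setminus\sigma_+(T)$. Compact perturbations change neither $\sigma_+(T)$ nor the index. See \cite{Mu1} for these and the other standard facts of Fredholm theory used below.

\begin{lemma}\label{spec}
Suppose that $T$ has a flag and that $\sigma(T)$ is perfect.
\begin{enumerate}[\rm (a)]
\item If $\mu\in\Phi(T)$, then $T-\mu$ is Fredholm of positive index. In particular $\Phi(T)$ is open and $\partial\sigma(T)\subset\sigma_+(T)$.
\item If $T'-T$ is compact and $T'$ has a flag with diagonal in $\sigma(T)$, then $\sigma(T')=\sigma(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ is not on the diagonal, $T-z$ maps $E_\infty$ onto itself, and so has dense range. Let $\mu\in\Phi(T)$. For $z$ near $\mu$ the operators $T-z$ are upper semi-Fredholm with the same index, and all but countably many of them are onto. So the index is non-negative. If it were zero, $\mu$ would be isolated in $\sigma(T)$ by the punctured neighbourhood theorem. This proves (a), which in turn gives $\sigma(T)\subset\sigma(T')$ in (b). If $\mu\notin\sigma(T)$, then $T'-\mu$ is Fredholm of index zero and has dense range, so it is invertible.
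\end{proof}

\begin{lemma}\label{move}
Suppose that $T$ has a flag with diagonal $(\lambda_n)$, and that $\sum|\lambda_n'-\lambda_n|\leq\eps$. There is a compact operator $A$ with $\|A\|\leq\eps$ such that $T+A$ has the same flag, with diagonal $(\lambda_n')$.
\end{lemma}

\begin{proof}
Choose $u_n\in E_n$ with $\|u_n\|=\dist(u_n,E_{n-1})=1$, and a functional $u_n^*$ of norm one which vanishes on $E_{n-1}$ and has $u_n^*(u_n)=1$. Take $A=\sum(\lambda_n'-\lambda_n)u_n\otimes u_n^*$.
\end{proof}

The next lemma makes one eigenspace redundant.

\begin{lemma}\label{elim}
Suppose that $\sigma(S)$ is perfect and that $X_S(\Lambda)$ is dense, where $\Lambda\subset\sigma(S)$. Let $\lambda\in\partial\sigma(S)$, let $E$ be a finite-dimensional subspace, and let $\eps>0$. There is a compact operator $A$ vanishing on $E$, with $\|A\|\leq\eps$, such that $X_{S+A}(\Lambda\setminus\{\lambda\})$ is dense and $\sigma(S+A)=\sigma(S)$.
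\end{lemma}

\begin{proof}
Put $\Lambda'=\Lambda\setminus\{\lambda\}$, $L=S-\lambda$, $N=\ker L$ and $Y=\overline{X_S(\Lambda')}$. Then $Y+N$ is dense in $X$, $LX\subset Y$, and $LY$ is dense in $Y$.

Suppose that $L|_Y$ is upper semi-Fredholm. Then it maps $Y$ onto $Y$, and so do the operators $(S-z)|_Y$ for $z$ near $\lambda$. Some of them are injective, since $\lambda\in\partial\sigma(S)$. So their common index is zero and $L|_Y$ is invertible. As $L$ induces $0$ on $X/Y$, the point $\lambda$ is isolated in $\sigma(S)$, a contradiction. It follows that
$$\mathcal R=\{(\alpha\circ L)|_Y\ ;\ \alpha\in X^*\},$$
which is the range of the adjoint of $L|_Y$, has infinite codimension in $Y^*$.

Let $(a_i)$ and $(y_i)$ be dense sequences in $N$ and $Y$. We can choose functionals $f_i\in X^*$ successively so that:
\begin{itemize}
\item $\|a_i\|\,\|f_i\|\leq\eps2^{-i}$;
\item the restrictions $f_i|_Y$ are linearly independent modulo $\mathcal R$;
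\item $f_i$ vanishes on $E$, on $a_1,\dots,a_i$, and on finitely many further vectors specified below.
\end{itemize}
Put $A_i=\sum_{j\leq i}a_j\otimes f_j$ and $S_i=S+A_i$. We claim that the closure of $X_{S_i}(\Lambda')$ contains $Y$ and $a_1,\dots,a_i$.

The subspace $N$ is $S_i$-invariant, $S_i-\lambda=A_i$ on $N$, and $A_i^{i+1}=0$. If $Sy=\mu y$ with $\mu\in\Lambda'$, then $y-((S_i-\mu)|_N)^{-1}A_iy\in\ker(S_i-\mu)$. Hence $X_{S_i}(\Lambda')+N$ is dense. So a functional $\alpha$ which annihilates $X_{S_i}(\Lambda')$ satisfies $\alpha\circ(S_i-\lambda)^{i+1}=0$. We show by induction on $k$ that $\alpha\circ(S_i-\lambda)^k=0$ forces $\alpha$ to vanish on $Y$ and on $a_1,\dots,a_i$. This is trivial for $k=0$. For $k\geq1$, the induction hypothesis applied to $\alpha\circ(S_i-\lambda)$ gives
$$\alpha\circ L+\sum_{j\leq i}\alpha(a_j)f_j=0\quad\text{on }Y.$$
By independence modulo $\mathcal R$, all the $\alpha(a_j)$ are zero. Then $\alpha$ vanishes on $LY$, hence on $Y$. This proves the claim.

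Choose finitely many eigenvectors of $S_i$, with eigenvalues in $\Lambda'$, whose span comes within $1/i$ of each of $a_1,y_1,\dots,a_i,y_i$. We require all the later functionals to vanish on these eigenvectors. They then remain eigenvectors of $S+A$, where $A=\lim A_i$, and so $X_{S+A}(\Lambda')$ is dense. Lemma \ref{spec}(b) gives the equality of the spectra.
\end{proof}

Given a flag, call $a\otimes f$ an \emph{elementary perturbation of level $m$} if $a\in E_m$ and $f$ vanishes on $E_m$. It maps each $E_n$ into $E_{n-1}$. Adding it to $T$ thus changes neither the flag, nor the diagonal, nor the restriction of $T$ to $E_m$.

\begin{lemma}\label{corr}
Suppose that $T$ has a flag $(E_n)$. Let $\mu\in\sigma_+(T)$ and $t,\eta>0$, and let $v,b\in E_m$ satisfy $\|(T-\mu)v-b\|\leq t^2$. There are an elementary perturbation $A$ of level $m$ and a vector $v'\in E_\infty$ such that
$$\|A\|\leq4t,\qquad\|v'-v\|\leq t,\qquad\|(T+A-\mu)v'-b\|\leq\eta.$$
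\end{lemma}

\begin{proof}
Choose finitely many functionals of norm one which norm $E_m$ up to a factor $2$, and let $G$ be the intersection of their kernels. Then $\dist(g,E_m)\geq\|g\|/3$ for $g\in G$. The operator $T-\mu$ is not bounded below on $G$, and $E_\infty$ is dense. So there is a unit vector $w\in E_\infty$ with $\dist(w,E_m)\geq1/4$ and $\|(T-\mu)w\|\leq\eta/t$. Take $f$ vanishing on $E_m$, with $f(w)=1$ and $\|f\|\leq4$. Put $r=(T-\mu)v-b\in E_m$, $A=-t^{-1}r\otimes f$ and $v'=v+tw$. Then $(T+A-\mu)v'-b=t(T-\mu)w$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

Let $S$ be as in Theorem \ref{th2}, and let $\eps>0$. Put $K=\sigma(S)$ and $Z=K\cap\T$. Let $I$ be the set of isolated points of $Z$, and let $P$ be its perfect kernel, that is, its largest perfect subset. The set $I\cup P$ is dense in $Z$. We shall perturb $S$ three times.

By a \emph{continuum} we mean a compact connected set with more than one point. We use two classical facts \cite{Na}. First, a point of a compact set which lies in no subcontinuum has arbitrarily small clopen neighbourhoods. Second, each component of a proper closed subset of a continuum meets the relative boundary of that subset (boundary bumping). In particular, each point of a continuum lies in arbitrarily small subcontinua.

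\emph{Every $\lambda\in I$ lies in a subcontinuum of $K$.} Otherwise there is a clopen subset $C$ of $K$ with $C\cap\T=\{\lambda\}$. Its Riesz projection $Q$ kills the eigenvectors with eigenvalues in $\T\setminus\{\lambda\}$. So $(S-\lambda)Q=0$, and $C=\{\lambda\}$. This is impossible because $K$ is perfect.

\subsection{A flag with simple diagonal}

\begin{proposition}\label{step1}
There is $T_1$, with $\|T_1-S\|\leq2\eps$ and $\sigma(T_1)=K$, which has a flag whose diagonal entries are distinct points of $I\cup P$.
\end{proposition}

\begin{proof}
Let $(x_k)_{k\geq1}$ be dense in $X$, and put $S_0=S$. Suppose that we have constructed:
\begin{itemize}
\item an operator $S_{k-1}$ with spectrum $K$ and spanning unimodular eigenvectors;
\item linearly independent eigenvectors $e_1,\dots,e_n$ of $S_{k-1}$, with eigenvalues $\lambda_j\in Z$;
\item distinct points $\lambda_1',\dots,\lambda_n'$ of $I\cup P$ with $|\lambda_j'-\lambda_j|\leq\eps2^{-j}$.
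\end{itemize}
The finite set $F=I\cap\{\lambda_1',\dots,\lambda_n'\}$ lies in $\partial K$. Apply Lemma \ref{elim} to its points in turn, with $E=\spa(e_1,\dots,e_n)$. We get a compact perturbation $S_k$ of $S_{k-1}$, with spectrum $K$, such that $S_k=S_{k-1}$ on $E$, $\|S_k-S_{k-1}\|\leq\eps2^{-k}$, and $X_{S_k}(Z\setminus F)$ is dense.

Approximate $x_k$ within $1/k$ by a sum of eigenvectors of $S_k$ with distinct eigenvalues in $Z\setminus F$. Append these eigenvectors to the list $(e_j)$, omitting any which lies in the span of its predecessors. If a new eigenvalue $\lambda_j$ belongs to $I$, put $\lambda_j'=\lambda_j$. The other new eigenvalues are accumulation points of $I\cup P$, so the corresponding $\lambda_j'$ can be chosen distinct from all the others. This completes the induction.

The operator $\lim S_k$ has the flag $E_n=\spa(e_1,\dots,e_n)$, with diagonal $(\lambda_n)$. We conclude by Lemmas \ref{move} and \ref{spec}(b).
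\end{proof}

\subsection{Deforming the spectrum}

Let $L\subset\C$ be compact. A point of $L\cap\T$ is \emph{good} for $L$ if it lies in a perfect subset of $L\cap\T$, or in a continuum contained in $L\cap\overline\D$.

\begin{proposition}\label{step2}
There is $T_2$, with $\|T_2-T_1\|\leq4\eps$ and perfect spectrum, which has a flag whose diagonal entries $\zeta_n$ are distinct roots of unity, all good for $\sigma(T_2)$. Moreover each $\zeta_n$ lies either in $\Phi(T_2)$ or outside the closure of $\Phi(T_2)\cap\T$.
\end{proposition}

\begin{proof}
Now let $(\lambda_n)$ denote the diagonal of $T_1$. We first obtain everything except the last sentence, with $3\eps$ in place of $4\eps$. If $Z=\T$ this is immediate from Lemmas \ref{move} and \ref{spec}(b). So assume that $Z\neq\T$.

We use two kinds of maps. Let $L$ be a compact set which omits a point $\alpha\in\T$, let $F\subset L\cap\T$ be finite, and let $\lambda\in(L\cap\T)\setminus F$. With $c(z)=i(\alpha+z)/(\alpha-z)$, put
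$$q(z)=\pm\prod_{\xi\in F}(c(z)-c(\xi)).$$
This function is holomorphic near $L$, real on $\T\setminus\{\alpha\}$ and zero on $F$. We choose the sign so that $q(\lambda)>0$. Our maps have the form
$$\varphi(z)=ze^{tg(z)},$$
where $t>0$ is small and $g$ is holomorphic near $L$ and zero on $F$. They fix $F$. As $t\to0$, $\varphi-\mathrm{id}$ tends to zero uniformly near $L$, hence in Lipschitz norm on $L$. In particular $\varphi$ is injective on $L$ for small $t$. We shall use the following observation.

\smallskip
$(*)$ \emph{Let $L'\subset L$ be compact, and suppose that $\re g=0$ on a neighbourhood of $L'\cap\T$ in $\T$. Then for small $t$, the numbers $|\varphi(z)|-1$ and $|z|-1$ have the same sign for all $z\in L'$.}
\smallskip

Indeed $|\re g(z)|\leq C\,|\log|z||$ on $L'\setminus\{0\}$, and $\log|\varphi(z)|=\log|z|+t\re g(z)$.

$\bullet$ \textbf{Sliding.} Take $g=iq$. Then $(*)$ applies with $L'=L$, so $\varphi$ carries good points to good points, and isolated points of $L\cap\T$ to isolated points of $\varphi(L)\cap\T$. There are arbitrarily small $t$ for which $\varphi(\lambda)=\lambda e^{itq(\lambda)}$ is a root of unity.

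$\bullet$ \textbf{Pushing.} Suppose that $\lambda$ is isolated in $L\cap\T$ and lies in a subcontinuum of $L$, but is not good. Then there is a clopen subset $C$ of $L\cap\overline\D$ with $C\cap\T=\{\lambda\}$. Let $J\subset\T$ be a small closed arc, with $\lambda$ in its interior $J^\circ$, such that $J\cap L=\{\lambda\}$. Choose disjoint open sets $W_1\supset C$ and $W_2\supset(L\cap\overline\D)\setminus C$ with $W_1\cap\T\subset J^\circ$ and $W_2\cap J=\emptyset$.

Let $m$ be a M\"obius map sending the exterior of $\overline\D$ to the upper half-plane and $J^\circ$ to $(-\infty,0)$. Define $\log m$ with argument in $(0,2\pi)$ on $\{|z|>1\}\cup W_1$, and with argument in $(-\pi,\pi)$ on $\{|z|>1\}\cup W_2$. The two branches agree on the intersection $\{|z|>1\}$ of their domains. So $g=iq\log m$ is holomorphic near $L$. We have $\re g=0$ on $(W_2\cap\T)\setminus\{\alpha\}$, and $\re g(\lambda)=-\pi q(\lambda)<0$.

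Let $\Delta$ be an arbitrarily small open disc around $\lambda$ on which $\re g<0$, and whose closure meets $L\cap\T$ only at $\lambda$. Then $|\varphi(z)|<|z|$ on $\Delta$, and $(*)$ applies to $L\setminus\Delta$. So $\varphi$ maps $L\cap\overline\D$ into $\overline\D$ and $(L\cap\T)\setminus\{\lambda\}$ into $\T$. Isolated points of $L\cap\T$ other than $\lambda$ go to isolated points of $\varphi(L)\cap\T$.

Take a continuum $\Gamma$ with $\lambda\in\Gamma\subset L\cap\Delta$. As $\lambda$ is not good, $\Gamma\not\subset\overline\D$. So for small $t$ the continuum $\varphi(\Gamma)$ contains a point outside $\overline\D$, as well as the point $\varphi(\lambda)\in\D$. By boundary bumping, the component of $\varphi(\lambda)$ in $\varphi(\Gamma)\cap\overline\D$ meets $\T$. Thus $\varphi(z)$ is good for $\varphi(L)$ for some $z\in L\cap\Delta$.

$\bullet$ \textbf{Iteration.} Choose $0<\eps_n\leq\eps2^{-n}$, with $\eps_n<\frac12\dist(\lambda_n,Z\setminus\{\lambda_n\})$ when $\lambda_n\in I$. Starting from $f_0=\mathrm{id}$, we construct maps $f_n$, holomorphic near $K$ and injective on $K$, and points $z_n\in K$, such that $K_n=f_n(K)$ does not contain $\T$ and:
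\begin{enumerate}[(1)]
\item $z_n=\lambda_n$ if $\lambda_n\in P$, and $|z_n-\lambda_n|\leq\eps_n$ if $\lambda_n\in I$;
\item for $j\leq n$, the point $\zeta_j=f_n(z_j)$ is a root of unity, independent of $n$ and good for $K_n$;
\item $f_n(P)\subset\T$, and $f_n(\lambda_j)$ is an isolated point of $K_n\cap\T$ whenever $j>n$ and $\lambda_j\in I$.
\end{enumerate}
By (1), the $z_j$ are distinct and $z_j\neq\lambda_n$ for $j\neq n$. At step $n$ take $L=K_{n-1}$, $F=\{\zeta_1,\dots,\zeta_{n-1}\}$ and $\lambda=f_{n-1}(\lambda_n)$. If $\lambda$ is good, put $z_n=\lambda_n$. If not, then $\lambda_n\in I$, and $\lambda$ is isolated in $L\cap\T$ and lies in a subcontinuum of $L$. In this case we push, with $\Delta$ so small that the resulting good point is the image of some $z_n$ satisfying (1). In both cases we then slide the good point to a root of unity. Composing $f_{n-1}$ with these maps gives $f_n$, and (1)--(3) hold.

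Taking the parameters $t$ small, we ensure that $\|f_n(T_1)-f_{n-1}(T_1)\|\leq\eps2^{-n}$, and that $f_n-f_{n-1}$ has supremum norm and Lipschitz constant at most $2^{-n-1}$ on $K$. Let $T'=\lim f_n(T_1)$ and $f=\lim f_n$. Then $f-\mathrm{id}$ is $\frac12$-Lipschitz on $K$, so $f$ is injective. The Hausdorff distance between the spectra of two commuting operators is at most the norm of their difference. Hence $\sigma(T')=f(K)$, which is perfect. The flag of $T_1$ is a flag for $T'$, with diagonal $(f(\lambda_n))$.

Let $W\subset K_n$ be a perfect subset of $\T$, or a continuum in $\overline\D$, which contains $\zeta_n$. All the later maps fix $\zeta_n$ and keep the image of $W$ in $\T$, respectively in $\overline\D$. So the same is true of the homeomorphism $f\circ f_n^{-1}$, and $\zeta_n$ is good for $f(K)$. Since $|\zeta_n-f(\lambda_n)|\leq2\eps_n$, Lemmas \ref{move} and \ref{spec}(b) turn the diagonal into $(\zeta_n)$ at a cost of $2\eps$, without changing the spectrum.

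It remains to arrange the last sentence of the proposition. Let $U$ be the intersection of $\T$ with the set $\Phi$ of the operator obtained so far. It is open in $\T$ and consists of good points. By Lemma \ref{move}, at a cost of $\eps$, we replace all the $\zeta_n$ which lie in $\overline U$ by distinct roots of unity in $U$. This changes neither the spectrum nor $\Phi$.
\end{proof}

\subsection{Creating eigenvectors}

\begin{proposition}\label{step3}
There is a compact perturbation $T$ of $T_2$, with $\|T-T_2\|\leq2\eps$, which has the same flag and the same diagonal, and has eigenvectors $e_n\in E_n$ such that
$$Te_n=\zeta_ne_n,\qquad e_n\in(T-\zeta_n)X,\qquad e_n\in X_p\cup X_a\qquad(n\geq1).$$
\end{proposition}

\begin{proof}
Write $\sigma_+=\sigma_+(T_2)$ and $\Phi=\Phi(T_2)$, and let $P_2$ be the perfect kernel of $\sigma(T_2)\cap\T$. To each $n$ we attach a countable rooted tree. Each node $j$ carries a point $\mu_j$, and the root carries $\zeta_n$. A node $j$ other than a root has a parent $p(j)$, and we put $d_j=|\mu_j-\mu_{p(j)}|$. There are three cases.
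\begin{enumerate}[(a)]
\item $\zeta_n\in\Phi$. The tree consists of its root.
\item $\zeta_n\in P_2\setminus\Phi$. By Proposition \ref{step2}, some relatively open neighbourhood $V$ of $\zeta_n$ in $P_2$ lies in $\sigma_+$. As $V$ has no isolated points, we can take a tree whose nodes carry distinct points of $V$, in which each node has infinitely many children, and for which $\sum\sqrt{d_j}$ is as small as we like. (This imitates the Cantor set construction of \cite{DFGP}.)
\item $\zeta_n\notin P_2$. Then $\zeta_n\in\sigma_+$, and $\sigma(T_2)\cap\T$ is countable near $\zeta_n$. Being good, $\zeta_n$ lies in a subcontinuum of $\sigma(T_2)\cap\overline\D$. So for all but countably many small $\rho$, the arc $\{|z-\zeta_n|=\rho\}\cap\overline\D$ meets $\sigma(T_2)$ while its endpoints do not. The arc then contains a point of $\D\cap\partial\sigma(T_2)\subset\sigma_+$. Hence, for some arbitrarily small $\kappa>0$, there is for every $i\geq1$ a point of $\D\cap\sigma_+$ at distance $\kappa i^{-3}$ from $\zeta_n$. These points are carried by the children of the root, which have no children.
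\end{enumerate}
In cases (b) and (c) we give the root one further, \emph{special}, child $j$. It has no children, it carries $\mu_j=\zeta_n$, and its $d_j$ is defined to be a small positive number.

We make these choices so that $12\sum\sqrt{d_j}\leq\min(\eps,1)$, the sum being over the non-root nodes of all the trees. Number all the nodes by the positive integers, with $p(j)<j$. Choose positive numbers $\eta_s\to0$ such that $\sum_{s\geq j}\eta_s\leq\sqrt{d_j}$ for each non-root $j$. Our aim is to solve the equations
\begin{equation}\label{eq}
(T-\mu_j)v_j=b_j,
\end{equation}
where $b_j=d_jv_{p(j)}$ if $j$ is special and $b_j=0$ otherwise.

We start from $T=T_2$ and modify $T$ and the $v_j$ by steps. All the vectors we choose lie in $E_\infty$. Each change of $T$ is an elementary perturbation whose level $m$ is so large that $E_m$ contains all the vectors chosen before. Such a change therefore affects none of the estimates already obtained. After Step $s$, equation \eqref{eq} will hold with an error of norm at most $\eta_s^2$ for all $j\leq s$, and exactly when $j$ is a root.

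$\bullet$ \textbf{Step $s$, first part.} For each non-root $j<s$ in turn, apply Lemma \ref{corr} with $t=\eta_{s-1}$, and reduce the error in \eqref{eq} to $\eta_s^2$.

$\bullet$ \textbf{Second part.} If $s$ is the root carrying $\zeta_n$, let $v_s=e_n$ be a unit eigenvector of the current operator in $E_n$, with eigenvalue $\zeta_n$. It will never be changed. If $s$ is not a root, start from $v_s=v_{p(s)}$. Provided $\|v_{p(s)}\|\leq2$, the error in \eqref{eq} is at most $\eta_s^2+2d_s\leq4d_s$. We reduce it to $\eta_s^2$ by Lemma \ref{corr}, with $t=2\sqrt{d_s}$.

The values of $t$ used for a non-root node $j$, over all steps, add up to at most $3\sqrt{d_j}$. So all the $v_j$ keep norm at most $1+3\sum\sqrt{d_j}\leq2$, as required. The perturbations made in the first two parts have total norm at most $12\sum\sqrt{d_j}\leq\eps$.

$\bullet$ \textbf{Third part.} For each $e_n$ already chosen with $\zeta_n\in\Phi$, we produce $u\in E_\infty$ with $\|(T-\zeta_n)u-e_n\|\leq1/s$. This needs no perturbation if the current operator $T-\zeta_n$ is onto. If it is not onto, its kernel has dimension at least $2$, since its index is positive. As the diagonal entries are distinct, this kernel contains a vector $w\notin E_m$. Add to $T$ the operator $e_n\otimes f$, where $f$ vanishes on $E_m$ but not at $w$. Then $e_n$ belongs to the range of the new $T-\zeta_n$, and $u$ exists by density. We take these functionals $f$ so small that the perturbations of the third parts have total norm at most $\eps$.

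In the limit we get an operator $T$ with the same flag and diagonal as $T_2$, such that $T-T_2$ is compact of norm at most $2\eps$. We also get exact solutions $v_j$ of \eqref{eq}, with
\begin{equation}\label{close}
\|v_j-v_{p(j)}\|\leq2\sqrt{d_j}+2\sum_{s\geq j}\eta_s\leq4\sqrt{d_j}.
\end{equation}
The $e_n$ span $E_\infty$, because their eigenvalues are distinct. We now check the conclusion in each case.

In case (a), the range of $T-\zeta_n$ is closed. It contains $e_k$ for $k\neq n$, and it contains $e_n$ by the third part. So the Fredholm operator $T-\zeta_n$ is onto, and has a right inverse $R$. For $\mu$ near $\zeta_n$, the vector $(I-(\mu-\zeta_n)R)^{-1}e_n$ lies in $\ker(T-\mu)$, and it tends to $e_n$ as $\mu\to\zeta_n$. Hence $e_n\in X_p$.

In cases (b) and (c), the special node shows that $e_n\in(T-\zeta_n)X$. In case (c), $e_n$ is accessible by \eqref{close}. In case (b), let $\Omega$ be the closure in $\T\times X$ of the pairs $(\mu_j,v_j)$, where $j$ runs over the non-special nodes of the tree. Every $(\mu,v)\in\Omega$ satisfies $Tv=\mu v$. By \eqref{close}, each $(\mu_j,v_j)$ is the limit of the pairs attached to its children, and these have distinct first coordinates. So each set $\Omega\cap(\{\mu\}\times X)$ is nowhere dense in $\Omega$. By Baire's theorem, the pairs whose first coordinate avoids a given countable set are dense in $\Omega$. Hence $e_n\in X_p$.
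\end{proof}

\subsection{Proof of Theorem \ref{th2}}
The operator $T$ of Proposition \ref{step3} satisfies $\|T-S\|\leq8\eps$, and the $e_n$ span a dense subspace. So $T$ is frequently hypercyclic by Theorem \ref{crit}. It is chaotic because the $\zeta_n$ are roots of unity.

Mixing follows from a standard argument (see \cite[Chapter 2]{BM1}). Let $e=e_n$ and $\zeta=\zeta_n$, and choose $u$ with $(T-\zeta)u=\zeta e$. Then $T^ku=\zeta^k(u+ke)$, so
$$T^k(\zeta^{-k}u/k)\to e\qquad\text{and}\qquad T^k(e-u/k)\to0.$$
By linearity, for all $x,y\in E_\infty$ there are $x_k\to x$ with $T^kx_k\to y$. Thus $T$ is mixing.

If $Z$ is perfect, no pushing occurs in Proposition \ref{step2}, and $\sigma(T_2)\cap\T$ is perfect. Then case (c) does not occur, so $X_p=X$, and Theorem \ref{th0} provides the Gaussian measure. \qed

\subsection{Proof of Theorem \ref{th1}}
Theorem \ref{th2} shows that (iii) implies (ii), and (ii) trivially implies (i). Let $T$ be chaotic. Its periodic points are sums of unimodular eigenvectors, so these span a dense subspace. If $\lambda$ were isolated in $\sigma(T)$, its Riesz projection $Q\neq0$ would therefore satisfy $Q(T-\lambda)=0$. But $T-\lambda$ has dense range, as $T$ is hypercyclic. So $T$ itself satisfies (iii). \qed

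\begin{remark}\label{rem}
The spectrum of a chaotic operator can meet $\T$ in a countable set. Let $\mathcal H$ be the Hilbert space of holomorphic functions on $\D$ with derivative in $H^2$, and let $Z_0=\{1\}\cup\{e^{i/\log n}\ ;\ n\geq2\}$. The functions of $\mathcal H$ are H\"older continuous on $\overline\D$. The lengths $l_n$ of the arcs complementary to $Z_0$ satisfy $\sum l_n\log(1/l_n)=\infty$, so $Z_0$ is a set of uniqueness for $\mathcal H$ \cite{Ca}. Let $\phi$ be an outer function of modulus $e^{-w}$, where $w\geq0$ is smooth on $\T$ and vanishes exactly on $Z_0$. Let $S$ be the transpose of multiplication by $\phi$, acting on $\mathcal H^*$. The evaluations at the points of $Z_0$ are spanning unimodular eigenvectors of $S$. Its spectrum is the continuum $\phi(\overline\D)\subset\overline\D$, which meets $\T$ in $\phi(Z_0)$. No pushing is needed for this $S$, so our construction gives a chaotic operator $T$ with $\sigma(T)\cap\T$ countable. By Fredholm theory every hypercyclic compact perturbation of $T$ has the same spectrum, so none of them satisfies the hypothesis of Theorem \ref{th0}.
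\end{remark}

\section{Chaos and frequent hypercyclicity: the real case}

Existence results of this kind need not pass from complex to real scalars. It is shown in \cite{DFGP} that a real space with an unconditional basis may support no chaotic operator. Our theorems do have a real form. Let $X_{\mathbb R}$ be a real separable infinite-dimensional Banach space, and let $X$ be its complexification, normed so that the conjugation $x\mapsto\bar x$ is isometric. We identify the operators on $X_{\mathbb R}$ with the operators on $X$ which commute with the conjugation.

\begin{theorem}\label{real}
Let $S$ be an operator on $X_{\mathbb R}$ such that $\sigma(S)$ is perfect and $X_S(\T\setminus\{-1,1\})$ is dense in $X$. Then $S$ is a norm limit of chaotic, mixing and frequently hypercyclic operators on $X_{\mathbb R}$. Every chaotic operator on $X_{\mathbb R}$ satisfies these hypotheses.
\end{theorem}

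\begin{proof}
If $S$ is chaotic on $X_{\mathbb R}$, it is chaotic on $X$ \cite{BP}. So its spectrum is perfect, $X_S(\T)$ is dense, and $S^2-I$ has dense range. This gives the last assertion.

For the first assertion we carry out Sections 3 and 4 symmetrically. For $f\in X^*$ put $\bar f(x)=\overline{f(\bar x)}$. Every perturbation $a\otimes f$ is replaced by
$$[a,f]=a\otimes f+\bar a\otimes\bar f,$$
which commutes with the conjugation. Flags now consist of self-conjugate spaces $E_n$ of dimension $2n$. The eigenvalues on $E_n/E_{n-1}$ are $\lambda_n$ and $\bar\lambda_n$, with $\im\lambda_n>0$. Such a flag can be refined to an ordinary one, so Lemma \ref{spec} applies. The other changes are as follows.

$\bullet$ \emph{Lemma \ref{move}.} Let $u_n\in E_n$ represent an eigenvector for $\lambda_n$ in $E_n/E_{n-1}$. Let $u_n^*$ vanish on $E_{n-1}$ and at $\bar u_n$, with $u_n^*(u_n)=1$. Adding $[(\lambda_n'-\lambda_n)u_n,u_n^*]$ moves the pair $\lambda_n,\bar\lambda_n$ to $\lambda_n',\bar\lambda_n'$, at a cost $C_n|\lambda_n'-\lambda_n|$. None of our operations changes the eigenvectors in $E_n/E_{n-1}$, so $C_n$ is fixed as soon as $E_n$ has been constructed. We divide the $n$th tolerances in Propositions \ref{step1} and \ref{step2} by $C_n$, and take them small enough to stay in the upper half-plane.

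$\bullet$ \emph{Lemma \ref{elim}.} The set $\Lambda$ is symmetric, and we remove a non-real pair $\lambda,\bar\lambda$ from it. Put $p(z)=(z-\lambda)(z-\bar\lambda)$ and $N=\ker p(S)$, keep $L=S-\lambda$, and take $(a_i)$ dense in $\ker L$. Since $p(S)$ induces $0$ on $X/Y$, the space $\mathcal R$ has infinite codimension as before. The annihilator of a self-conjugate subspace is spanned by self-conjugate functionals. So we can choose the real and imaginary parts of the $f_i$ so that $f_1,\bar f_1,f_2,\bar f_2,\dots$ are independent modulo $\mathcal R$ on $Y$, and so that $f_i$ also vanishes on the conjugates of the prescribed vectors. Now $p(S_i)^{i+1}=0$ on $N$. Hence a functional annihilating $X_{S_i}(\Lambda')$ is a sum of two generalized eigenvectors of $S_i^*$, for $\lambda$ and for $\bar\lambda$. The induction in the lemma shows that the first vanishes on $Y$ and at $a_j,\bar a_j$ for $j\leq i$. By conjugation so does the second. The rest of the proof is unchanged.

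$\bullet$ \emph{Proposition \ref{step1}.} Take $(x_k)$ dense in $X_{\mathbb R}$. Approximate $x_k$ by a sum of vectors $e+\bar e$, where the eigenvectors $e$ have distinct eigenvalues in the upper half-plane, and append the pairs $e,\bar e$ to the list.

$\bullet$ \emph{Proposition \ref{step2}.} Let $q$ vanish also at $\bar\lambda$ and at the conjugates of the points of $F$, and replace $g(z)$ by $g(z)+\overline{g(\bar z)}$. This does not change $g(\lambda)$. When sliding, $\re g$ still vanishes on $\T$. When pushing, it vanishes on $\T$ near $(L\cap\T)\setminus\{\lambda,\bar\lambda\}$ and is negative near $\lambda$ and $\bar\lambda$, so we apply $(*)$ outside $\Delta$ and its mirror image. All the maps now satisfy $\varphi(\bar z)=\overline{\varphi(z)}$, so the operators remain real. The limit map $f$ preserves the upper half-plane, since $f-\mathrm{id}$ is $\frac12$-Lipschitz.

$\bullet$ \emph{Lemma \ref{corr}.} Let $|\mu|\leq1$ and $\im\mu>0$. Replace $f$ by $f'=(\mu-\bar\mu)^{-1}f\circ(T-\bar\mu)$. This functional vanishes on $E_m$, and $f'(w)\to1$ and $f'(\bar w)\to0$ as $\|(T-\mu)w\|\to0$. So the lemma holds with $A=-t^{-1}[r,f']$ and the bound $\|A\|\leq4t(\|T\|+1)/\im\mu$.

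$\bullet$ \emph{Proposition \ref{step3}.} Take the tree of $\zeta_n$ inside $\{\im z>\frac12\im\zeta_n\}$, and make $\sum\sqrt{d_j}/\im\mu_j$ sufficiently small. In the third part, the new operator $T-\zeta_n$ sends $w$ to $f(w)e_n+\bar f(w)\bar e_n$. Its range contains the eigenvector $\bar e_n$, and so it contains $e_n$ as before.

We obtain an operator $T$ which commutes with the conjugation and is as close to $S$ as we like. The vectors $e_n$ have the properties stated in Proposition \ref{step3}, hence so do the $\bar e_n$, with $\bar\zeta_n$ in place of $\zeta_n$. Together they span a dense subspace. Thus $T$ is chaotic, mixing and frequently hypercyclic on $X$. The map $x\mapsto(x+\bar x)/2$ is continuous, commutes with $T$ and sends $X$ onto $X_{\mathbb R}$. So $T$ has the same three properties on $X_{\mathbb R}$.
\end{proof}

What is left of Question \ref{q1} would be settled by a positive answer to the following question. By Theorem \ref{th1} and \cite{Sh}, the answer is positive whenever the frequently hypercyclic operator has spanning unimodular eigenvectors.

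\begin{question}
If a complex Banach space supports a frequently hypercyclic operator, must it support a chaotic one?
\end{question}

\end{document}
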